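\documentclass[11pt]{amsart}

\title[Convexity of the figure eight]
{A short proof that the lobes of the figure eight are convex}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\begin{abstract}
In the figure eight solution of the three-body problem, three equal
masses share one planar orbit with two lobes. Fujiwara and Montgomery
showed that these lobes are convex. We give a short proof, which reads
off the signs of all three curvatures from the angular momenta of the
masses about one another.
\end{abstract}

\maketitle

\section{Introduction}

The figure eight is a periodic motion of three equal masses under
Newtonian attraction. It was found numerically by Moore \cite{Moore}.
Chenciner and Montgomery \cite{CM} proved that it exists and that its
two lobes, which meet at the origin, are star-shaped. Our subject is the
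following theorem of Fujiwara and Montgomery \cite{FM}.

\begin{theorem}\label{main}
Both lobes of the eight are convex curves. Their curvature is nonzero
at every point other than the origin.
\end{theorem}

The proof in \cite{FM} starts from star-shapedness and confines each
mass to a quadrant. It then treats three arcs by three different
arguments, each resting on the one before, with the help of the three
tangents theorem, a splitting lemma, the Gauss map and a projective
property of tangent lines. Kapela and Zgliczy\'nski \cite{KZ} gave a
computer-assisted proof.

We replace these steps by one observation (lemma \ref{signs}). The
angular momenta of the masses \emph{about one another} are monotone over
a twelfth of the period. Symmetry then fixes their signs, and a single
formula turns these into the signs of the curvatures. The only results
we quote are the properties of the eight stated in section
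\ref{symmetry}. The last section extends the proof to other potentials,
including all those treated in \cite{FM}.

Several ingredients have appeared before. Identity (\ref{mu}) is the
computation behind the three tangents theorem of \cite{FFO}. Identities
(\ref{dmu}) and (\ref{DW}) occur in matrix form in Tsygvintsev's work on
syzygies \cite{T1}; he studies the zeros of our function $W$ there and in
\cite{T2}. For motions with zero angular momentum and constant moment of
inertia, the sign of $W$ was found in \cite{FFKOY}. The monotonicity
argument of section \ref{arc1} comes from \cite{CM} and \cite{FM}.

\section{Preliminaries.}

\subsection{Symmetry.}\label{symmetry}
Take unit masses and scale the period to be $12$. Put $R_x(x,y)=(x,-y)$
and $R_y(x,y)=(-x,y)$. The eight has the following properties.

\begin{itemize}
\item[(i)] It is a collision-free solution of the form
$$q_1(t)=q(t),\qquad q_2(t)=q(t+4),\qquad q_3(t)=q(t+8),$$
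where the plane curve $q$ satisfies
\begin{equation}\label{sym}
q(t+6)=R_y\,q(t),\qquad q(6-t)=R_x\,q(t).
\end{equation}
\item[(ii)] For $0<t<1$ the masses are not collinear, and
$|q_1-q_2|\ne|q_1-q_3|$.
\end{itemize}

Property (i) is in the main theorem of \cite{CM}, where the labels $1$
and $3$ are interchanged. Property (ii), also a starting point of
\cite{FM}, is shown in \cite[proof of Lemma 7]{CM}: if it failed,
reflecting part of the action-minimizing path would give a
collision-free minimizer which is not analytic.

The lobes are $q([0,6])$ and its mirror image $q([6,12])$. By
\emph{arc $i$} we mean the restriction of $q_i$ to $[0,1]$.

\subsection{Sides and velocities.}
Write $v_i=\dot q_i$ and $(x,y)\wedge(x',y')=xy'-yx'$. The total linear
momentum is zero because the motion is periodic. The total angular
momentum is zero because it is conserved and, by (\ref{sym}), changes
sign under $t\mapsto t+6$.

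Throughout, $(i,j,k)$ is a cyclic permutation of $(1,2,3)$. Let
$e_i=q_k-q_j$ be the side opposite mass $i$, and let $g_i=|e_i|^{-3}>0$.
Newton's equations are
\begin{equation}\label{newton}
\dot v_i=g_ke_k-g_je_j .
\end{equation}
Since $\sum e_i=\sum v_i=0$, the two oriented areas
$$D=e_i\wedge e_j,\qquad W=v_i\wedge v_j$$
do not depend on $i$. By (ii), $D$ has no zero in $(0,1)$. Replacing $q$
by $R_xq$ if necessary, we assume that
$$D>0\quad\hbox{on }(0,1).$$

\subsection{Angular momentum and curvature.}
As the linear momentum is zero, the total angular momentum vanishes
about every point of the plane. About the point $q_i$ it equals
$e_k\wedge v_j-e_j\wedge v_k$. So we may define the \emph{moments}
\begin{equation}\label{mu}
\mu_i=e_k\wedge v_j=e_j\wedge v_k .
\end{equation}
Thus $\mu_i$ is the angular momentum of mass $j$ about the position of
mass $i$. Put also $d_i=e_i\wedge v_i$ and $K_i=v_i\wedge\dot v_i$.
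Wherever $K_i\ne0$, arc $i$ has nonzero speed and nonzero curvature
$K_i/|v_i|^3$.

\begin{lemma}\label{identities}
At all times,
\begin{align}
K_i&=g_j\mu_k-g_k\mu_j,\label{K}\\
\dot\mu_i&=g_iD-W,\label{dmu}\\
\dot W&=-(g_1d_1+g_2d_2+g_3d_3),\label{dW}\\
DW&=d_jd_k-\mu_i^2.\label{DW}
\end{align}
\end{lemma}

\noindent{\bf Proof.}
By (\ref{newton}),
\begin{align*}
K_i&=v_i\wedge(g_ke_k-g_je_j),\\
\dot\mu_i&=(v_j-v_i)\wedge v_j+e_k\wedge(g_ie_i-g_ke_k),\\
\dot W&=(g_3e_3-g_2e_2)\wedge v_2+v_1\wedge(g_1e_1-g_3e_3).
\end{align*}
Expanding, with $v_1+v_2=-v_3$ in the last line, gives
(\ref{K})--(\ref{dW}). Equation (\ref{DW}) is the product formula for
$2\times2$ determinants,
$$(e_j\wedge e_k)(v_j\wedge v_k)
=(e_j\wedge v_j)(e_k\wedge v_k)-(e_j\wedge v_k)(e_k\wedge v_j).$$
QED

\subsection{Initial and final values.}\label{ends}
From (\ref{sym}) we get $q(-t)=-q(t)$, and so $q_3(-t)=-q_2(t)$. Hence at
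$t=0$ we have $q_1=0$, $e_2=e_3$ and $v_2=v_3=-v_1/2$. Since
$\mu_1=e_3\wedge v_2$, $\mu_2=e_3\wedge v_1$ and $\mu_3=e_2\wedge v_1$,
\begin{equation}\label{at0}
W=0,\qquad \mu_2=\mu_3=-2\mu_1\qquad\hbox{at }t=0.
\end{equation}

From (\ref{sym}) we also get $q_2(2-t)=R_xq_1(t)$ and
$q_3(2-t)=R_xq_3(t)$. Hence at $t=1$ we have $e_1=R_ye_2$, $v_2=R_yv_1$
and $v_3=R_yv_3$. A reflection reverses wedge products, so
$\mu_3=e_1\wedge v_2=-e_2\wedge v_1=-\mu_3$, and $\mu_3=0$. Therefore
$v_1=\lambda e_2$ for some real $\lambda$, and by reflection
$v_2=\lambda e_1$. This gives $W=-\lambda^2D$, $\mu_1=\lambda D$ and
$\mu_2=-\lambda D$. As $D(1)\ge0$,
\begin{equation}\label{at1}
W\le0,\qquad \mu_3=0,\qquad \mu_2=-\mu_1\qquad\hbox{at }t=1.
\end{equation}

\section{No moment changes sign.}

\begin{lemma}\label{signs}
On $[0,1]$ we have $W\le0$, the three moments are strictly increasing,
and
$$\mu_1>0,\qquad \mu_2<0,\qquad \mu_3\le0 .$$
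\end{lemma}

\noindent{\bf Proof.}
Suppose that $W$ is positive somewhere in $[0,1]$. By (\ref{at0}) and
(\ref{at1}) it attains its maximum at an interior time. At that time
$DW>0$, so by (\ref{DW}) all three products $d_jd_k$ are positive. Thus
$d_1,d_2,d_3$ are nonzero and of one sign. Then $\dot W\ne0$ by
(\ref{dW}), which is impossible at an interior maximum. So $W\le0$.

By (\ref{dmu}) it follows that $\dot\mu_i>0$ on $(0,1)$. Now use
(\ref{at0}) and (\ref{at1}) again. The moment $\mu_3$ increases to $0$,
so it is negative on $[0,1)$. Next, $\mu_1$ increases from
$-\mu_3(0)/2>0$, so it is positive. Finally, $\mu_2$ increases to
$-\mu_1(1)<0$, so it is negative. QED

\section{Proof of theorem \ref{main}}

\subsection{Convexity of arc 1}\label{arc1}
By (\ref{dmu}), the derivative of $\mu_3-\mu_2$ is $(g_3-g_2)D$, which
has no zero in $(0,1)$ by (ii). Now $\mu_3-\mu_2$ vanishes at $t=0$ and
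equals $-\mu_2>0$ at $t=1$. So the derivative is positive, and on
$(0,1]$ we have $g_3\ge g_2$ and $\mu_3>\mu_2$. By (\ref{K}) and lemma
\ref{signs},
$$K_1=g_2(\mu_3-\mu_2)-(g_3-g_2)\mu_2>0\quad\hbox{on }(0,1].$$

\subsection{Convexity of arcs 2 and 3}
Directly from (\ref{K}) and lemma \ref{signs},
$$K_2=g_3\mu_1-g_1\mu_3>0,\qquad K_3=g_1\mu_2-g_2\mu_1<0
\quad\hbox{on }[0,1].$$

\subsection{Conclusion}
By (\ref{sym}), on the intervals $[0,1]$, $[1,2]$ and $[2,3]$ the curve
$q(t)$ equals
$$q_1(t),\qquad R_x\,q_2(2-t),\qquad R_y\,q_3(t-2)$$
respectively. Reflection and time reversal each change the sign of
curvature. So $\dot q\wedge\ddot q>0$ on $(0,3]$, and by (\ref{sym}) on
all of $(0,6)$. This proves the assertion about curvature.

It remains to check that the tangent does not turn too far. No $v_i$
vanishes on $[0,1]$, since $K_i\ne0$ except for $i=1$, $t=0$, where
$v_1=-2v_2$. During this interval $v_1$ and $v_2$ turn counterclockwise,
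through total angles $\tau_1,\tau_2>0$, and $v_3$ turns clockwise through
a total angle $\tau_3>0$. Since $v_1\wedge v_3=v_3\wedge v_2=-W\ge0$, the
counterclockwise angles from $v_1$ to $v_3$ and from $v_3$ to $v_2$ vary
continuously within $[0,\pi]$. They start at $\pi$ and $0$. At $t=1$ they
are equal, because $R_y$ then fixes $v_3$ and exchanges $v_1$ with $v_2$.
Thus $\pi-\tau_1-\tau_3=\tau_2+\tau_3$, and the tangent to $q$ turns over
$[0,3]$ through
$$\tau_1+\tau_2+\tau_3=\pi-\tau_3<\pi .$$

Write $q=(x,y)$. By (\ref{sym}), $y(3)=0$ and the tangent at $t=3$ is
vertical. As the tangent turns strictly monotonically through less than
$\pi$, we have $\dot x\ne0$ on $[0,3)$. So $q([0,3])$ is the graph of a
continuous function $h$ on the segment $I$ joining $0$ to $x(3)$. This
function vanishes at both ends of $I$, and in between
$h''=(\dot q\wedge\ddot q)/\dot x^3$ is nonzero and of one sign. Hence
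$|h|$ is strictly concave, and positive inside $I$. By (\ref{sym}) the
lobe $q([0,6])$ consists of the graphs of $h$ and $-h$. It is therefore
the boundary, traversed once, of the convex region
$$\{(x,y): x\in I,\ |y|\le|h(x)|\}.$$
The other lobe is its image under $R_y$. QED

\section{Convexity for other potentials}

Consider three unit masses with potential energy
$V=\sum_{a<b}f(|q_a-q_b|)$, where $f$ is smooth on $(0,\infty)$, and set
$g(r)=f'(r)/r$. The equations of motion are (\ref{newton}) with
$g_i=g(|e_i|)$. Changing the unit of time multiplies $g$ by a positive
constant, so we may still take the period to be $12$.

We used only two facts about the coefficients $g_i$: they are positive,
and $g_2\ne g_3$ whenever $|e_2|\ne|e_3|$. The same proof therefore gives
the following.

\begin{theorem}\label{general}
Suppose that $g$ is positive and strictly monotone. Then every solution
with properties {\rm(i)} and {\rm(ii)} has convex lobes, whose curvature
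is nonzero away from the origin.
\end{theorem}

This contains the generalization in \cite{FM}, where $g$ is required to
decrease and all three types of isosceles triangle are excluded for
$0<t<1$. It applies in particular to every such solution for
$f(r)=r^a/a$ with $a\ne0,2$, and for $f(r)=\log r$.

\end{document}
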